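\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,booktabs,mathtools,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gauss}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}

\title{Learning Intersections of Halfspaces with Distribution Shift:\\
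A Short Proof via the Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klivans, Stavropoulos, and Vasilyan proved that $\eps$-balanced intersections of $k$ homogeneous halfspaces admit testable learning with distribution shift (TDS learning) in time $\poly(d)2^{\poly(k/\eps)}$ when the training marginal is Gaussian. We give a short proof of this theorem. The same algorithm and analysis cover general halfspaces. For homogeneous halfspaces they give a proper learner with running time $d^3(k/\eps)^{O(k)}+d(k/\eps)^{O(k^2)}$, which implies both of the original bounds.

The geometry is confined to one lemma, proved by applying the Cauchy--Schwarz inequality to the deficit in the Poincar\'e inequality for a truncated Gaussian. Apart from that classical inequality, we use only standard concentration bounds and linear algebra.
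\end{abstract}

\section{Introduction}

A classifier with small training error may fail badly once the input distribution changes. TDS learning \cite{KSV24a} asks the learner to protect against this using only unlabeled test examples. The learner must either reject or return a hypothesis with small test error, and it may not reject when there is no shift.

The main theorem of Klivans, Stavropoulos, and Vasilyan \cite{KSV24b} is that balanced intersections of halfspaces can be learned in this model, from Gaussian training data, in time whose exponent of $d$ does not depend on $k$ or $\eps$ in the homogeneous case. Their proof, and the later proof of \cite{CKK24}, each combine several substantial components. We show that much less is needed.

\subsection{Our Results}

Our main result is Theorem~\ref{thm:main}, and Table~\ref{tab} compares it with \cite{KSV24b}. It implies both statements of their Corollary~2.3 (homogeneous halfspaces) and their Corollary~2.6 (general halfspaces), including the training and test sample bounds and the properness of the learner. Their reduction to subspace retrieval for homogeneous halfspaces is a special case of Theorem~\ref{thm:reduction}. We use no lemma from \cite{KSV24b} and no existing learning algorithm as a black box.

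\begin{table}[ht]
\centering\small
\begin{tabular}{cllll}
\toprule
& \textbf{Halfspaces} & \textbf{Time} & \textbf{Test Examples} & \textbf{Reference}\\
\midrule
1 & Homogeneous & $\poly(d)2^{\poly(k/\eps)}$ & $\poly(dk/\eps)$ & \cite{KSV24b}\\
2 & Homogeneous & $(dk/\eps)^{O(k)}+d(k/\eps)^{O(k^2)}$ & $\poly(dk/\eps)$ & \cite{KSV24b}\\
3 & Homogeneous & $d^3(k/\eps)^{O(k)}+d(k/\eps)^{O(k^2)}$ & $O(d)+\tilde O(k^2/\eps^2)$ & Theorem~\ref{thm:main}\\
\midrule
4 & General & $d^32^{\poly(k/\eps)}+d^{O(\log(k/\eps))}(k/\eps)^{O(k^2)}$ & $d^{O(\log(k/\eps))}$ & \cite{KSV24b}\\
5 & General & $d^3(1/\eps)^{O(k^3/\eps^3)}$ & $O(d)+\tilde O(k^2/\eps^2)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Proper TDS learners for $\eps$-balanced intersections of $k$ halfspaces. In \cite{KSV24b}, the bound $\poly(d)(k/\eps)^{O(k^2)}$ implied by row 3 required a non-degeneracy assumption. The factor $d^{O(\log(k/\eps))}$ in row 4 was first removed in \cite{CKK24}.}
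\label{tab}
\end{table}

We do not revisit the statistical query (SQ) lower bounds of \cite{KSV24b} or their refined bounds for non-degenerate intersections. Their intermediate Theorem~2.5 is bypassed, since we obtain its corollary directly.

\subsection{Techniques}

We keep the outline of \cite{KSV24b}: find a subspace that nearly contains the normals, enumerate hypotheses inside it, and check them on the test sample. Each step gets a shorter argument.

\paragraph{Variance Reduction from One Test Function.}
Let $\nu$ be the Gaussian conditioned on the positive region. The main difficulty is to show that $\nu$ has variance noticeably below $1$ along every direction $u$ that is correlated with a normal $w$. The proof in \cite{KSV24b} starts from a consequence of Caffarelli's theorem, adds an artificial halfspace, and compares the moments of the two truncations.

We instead use the Poincar\'e inequality for $\nu$, which says that
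\[
Q(f,g)=\E_\nu[\nabla f\cdot\nabla g]-\cov_\nu(f,g)
\]
is positive semidefinite. If the variance along $u$ is almost $1$, then $u\cdot x$ is almost a null vector of $Q$, so it is almost $Q$-orthogonal to $g=e^{-\lambda(w\cdot x+\tau)}$. Written out, this says that reweighting $\nu$ by $g$ moves the mean of $u\cdot x$ by about $-\lambda\,u\cdot w$. But $g\le1$ on the support of $\nu$, which allows a movement of only $O(\sqrt\lambda)$ as $\lambda$ grows. Hence $u\cdot w$ is small.

\paragraph{PCA without a Spectral Gap.}
We never compare empirical eigenvectors with true ones. It is enough that every direction discarded by principal component analysis (PCA) has variance almost $1$, and this follows from the min-max principle. The Davis--Kahan theorem and the search for a spectral gap are not needed.

\paragraph{One Margin Test.}
We write an intersection as the sign of the minimum of $k$ affine functions. Besides a bound on second moments, we test only that the output agrees, with a margin, with every candidate that fits the training data. This merges the band tests and the pairwise disagreement tests of \cite{KSV24b}.

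We also scale each halfspace so that $\|w\|^2+\tau^2=1$. A distant halfspace then has a short normal, which is close to every subspace. General halfspaces therefore need no separate tester and no moment matching.

\subsection{Related Work}

\paragraph{Intersections of Halfspaces.}
Running PCA on the positive examples is due to Vempala \cite{Vem10a}. A gap in that analysis was identified in \cite{KSV24b} and repaired at a cost exponential in the inverse accuracy. The second bound of \cite{KSV24b} relies on a different algorithm, from \cite{Vem10b}. Lemma~\ref{lem:pca} shows that for homogeneous halfspaces PCA does succeed with $d(k/\eps)^{O(k)}$ examples. Diakonikolas, Kane, and Stewart \cite{DKS18} give another moment-based dimension reduction, which yields a proper PAC learner.

\paragraph{TDS Learning.}
The closest later work is by Chandrasekaran, Klivans, Kontonis, Stavropoulos, and Vasilyan \cite{CKK24}. Their proof has three components: a proper PAC learner such as that of \cite{DKS18}, a structural theorem that turns small Gaussian error into pointwise recovery of the boundary, and a tester for the mass near the boundary. Our proof needs neither of the first two. Their algorithm has advantages that ours lacks: its testing phase is fully polynomial, and it accepts a wide family of test marginals.

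Methods based on sandwiching polynomials \cite{KSV24a,KSV26} need no balance assumption, but their exponent of $d$ grows with $1/\eps$. Without balance this is unavoidable for SQ algorithms \cite{KSV24b,DIKM26}. Controlling the disagreement of nearby halfspaces by a band and a second moment, as we do, is an idea from testable learning \cite{GKSV24}.

\paragraph{Stability of the Poincar\'e Inequality.}
Our Cauchy--Schwarz step is a form of the approximate integration by parts formula of Courtade and Fathi \cite[Lemma~2.3]{CF20}, who combine it with Stein's method to split off a Gaussian factor. See \cite{HLRV23} for related stability results on convex sets. What we add is the choice of an exponential adapted to one halfspace, which extracts the normal directly.

\subsection{Preliminaries}

We write $\Gauss_d$ for the standard Gaussian on $\R^d$ and $\|\cdot\|$ for the Euclidean or operator norm. For a finite sample $X$, the symbols $\pr_X$ and $\E_X$ refer to its empirical distribution. Time is counted in real arithmetic operations, with cost $O(d^3)$ for an eigendecomposition. We set $\sign(0)=1$.

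The target is $f^*=\sign M^*$, where
\[
M^*(x)=\min_{i\in[k]}\,(w^i\cdot x+\tau^i),\qquad w^i\ne0,\qquad \|w^i\|^2+(\tau^i)^2=1 .
\]
The last condition is only a choice of scale, and \emph{normals} always means the vectors $w^i$ scaled in this way. The positive region is $K=\{x:M^*(x)\ge0\}$. The target is \emph{homogeneous} if all $\tau^i=0$, and \emph{$\eta$-balanced} if $\eta\le\Gauss_d(K)\le1-\eta$. We use only the lower bound.

\paragraph{Learning Setup.}
The learner receives independent training examples $(x,f^*(x))$ with $x\sim\Gauss_d$, and independent unlabeled examples from an arbitrary distribution $\D'$. It either rejects, or accepts and outputs $h$. It is an \emph{$(\eps,\delta)$-TDS learner} for a class $\C$ if the following hold for every $f^*\in\C$.
\begin{itemize}
\item[(a)] (Soundness.) The probability that it accepts with $\pr_{\D'}[h\ne f^*]>\eps$ is at most $\delta$.
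\item[(b)] (Completeness.) If $\D'=\Gauss_d$, the probability that it rejects is at most $\delta$.
\end{itemize}
We call it \emph{proper} if $h$ is an intersection of $k$ halfspaces, homogeneous ones if $\C$ is homogeneous. As in \cite{KSV24b}, we take $\delta=0.02$.

\section{Proper TDS Learners for Halfspace Intersections}

We treat homogeneous and general halfspaces together. The training data is first used to reduce the dimension, in the following sense.

\begin{definition}[Approximate Subspace Retrieval]\label{def:retrieval}
An algorithm $\A$ \emph{$\alpha$-retrieves} a class $\C$ of intersections of $k$ halfspaces if, for every $f^*\in\C$, it uses $m_\A$ training examples and outputs an orthonormal basis of a subspace $U$, with $1\le\dim U\le k$, such that with probability at least $0.99$ every normal of $f^*$ is within distance $\alpha$ of $U$.
\end{definition}

For $\eps\in(0,1/2]$ and a sufficiently large universal constant $C$, set
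\begin{equation}\label{eq:params}
\beta=\frac{\eps}{11},\qquad \rho=\frac{\beta}{4k},\qquad
\alpha=\frac1{16}\Bigl(\frac{\beta}{k}\Bigr)^{3/2},\qquad
n=\Bigl\lceil C\Bigl(d+\frac{k^2}{\eps^2}\ln\frac k\eps\Bigr)\Bigr\rceil .
\end{equation}

\begin{theorem}[From Retrieval to TDS Learning]\label{thm:reduction}
If $\A$ $\alpha$-retrieves $\C$, then Algorithm~\ref{alg} is a proper $(\eps,0.02)$-TDS learner for $\C$. It uses $m_\A+n$ training examples and $n$ test examples. Apart from one call to $\A$, it takes time $O(nd^2)+n(k/\eps)^{O(k^2)}$.
\end{theorem}

\begin{algorithm}[ht]
\caption{Proper TDS Learner for Homogeneous or General Halfspaces}\label{alg}
Run $\A$ to obtain $U$. Draw $n$ fresh training examples $S$ and $n$ test examples $X$.\\
Let $G$ be the set of $(v,\theta)\in U\times\R$ such that $\theta$ and the coordinates of $v$ in the basis of $U$ are odd multiples of $\alpha/(k+1)$ in $[-2,2]$. If $\C$ is homogeneous, use $\theta=0$ instead.\\
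Let $\F$ be the set of functions $M(x)=\min_{i\in[k]}(v^i\cdot x+\theta^i)$ with all $(v^i,\theta^i)\in G$.\\
Let $\F_0=\{M\in\F:\pr_{(x,y)\sim S}[yM(x)\le\rho]\le3\beta\}$. \textbf{Reject} if $\F_0$ is empty.\label{line:train}\\
Pick any $M_0\in\F_0$ and let $h=\sign M_0$.\\
\textbf{Reject} if $\|\E_X[xx^\top]\|>2$.\label{line:moment}\\
\textbf{Reject} if $\pr_X[h(x)M(x)\le\rho]>9\beta$ for some $M\in\F_0$.\label{line:margin}\\
\textbf{Accept} and output $h$.
\end{algorithm}

The proof is in Appendix~\ref{app:tds}. The idea is that rounding the target to the grid gives a member of $\F_0$, and line~\ref{line:moment} certifies that the rounding changes $M^*$ by at most $\rho$ on most test points. Line~\ref{line:margin} checks that $h$ agrees with the rounded function by more than $\rho$, and so with $f^*$.

A unit vector whose projection onto $U$ has norm at least $1-\xi$ is within distance $\sqrt{2\xi}$ of $U$. Thus the hypothesis of \cite[Theorem~2.2]{KSV24b}, where $\xi=\eps^3/(Ck^3)$, implies ours.

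\paragraph{Approximate Subspace Retrieval.}
The next lemma supplies $\A$. It is proved in Appendix~\ref{app:pca}, using the variance reduction lemma of Appendix~\ref{app:tools}.

\begin{lemma}[Retrieval through PCA]\label{lem:pca}
For any $\alpha,\eta\in(0,1/2]$, the class of $\eta$-balanced intersections of $k$ halfspaces can be $\alpha$-retrieved in time $O(m_\A d^2)$ with $m_\A=d\,\eta^{-O(1/\alpha^2)}$. For homogeneous halfspaces, $m_\A=d\,(\alpha\eta)^{-O(k)}$ suffices.
\end{lemma}

Substituting Lemma~\ref{lem:pca}, with $\alpha$ as in \eqref{eq:params}, into Theorem~\ref{thm:reduction} gives the main result.

\begin{theorem}[TDS Learning Intersections of Halfspaces]\label{thm:main}
Let $\eps,\eta\in(0,1/2]$. The class of $\eta$-balanced intersections of $k$ halfspaces on $\R^d$ has a proper $(\eps,0.02)$-TDS learner with respect to $\Gauss_d$ that uses $dB$ training examples, $O(d+k^2\eps^{-2}\log(k/\eps))$ test examples, and time $d^3B+d(k/\eps)^{O(k^2)}$, where
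\[
B=\Bigl(\frac{k}{\eps\eta}\Bigr)^{O(k)}\ \text{for homogeneous halfspaces},\qquad
B=\Bigl(\frac1\eta\Bigr)^{O(k^3/\eps^3)}\ \text{for general halfspaces}.
\]
\end{theorem}

Taking $\eta=\eps$ gives rows 3 and 5 of Table~\ref{tab}. Row 5 is consistent with the SQ lower bound of \cite{KSV24b} for balanced intersections, which applies only to learners with far fewer training examples.

\appendix

\section{Tools}\label{app:tools}

Let $\nu$ be $\Gauss_d$ conditioned on $K$, where $\Gauss_d(K)\ge\eta>0$. We use three standard facts.

\begin{fact}[Poincar\'e Inequality {\cite[Theorem~4.1]{BL76}}]\label{fact:poincare}
If $f$ is smooth and $f,\|\nabla f\|\in L^2(\Gauss_d)$, then $\var_\nu(f)\le\E_\nu\|\nabla f\|^2$.
\end{fact}

The cited theorem gives this inequality for densities proportional to $e^{-W}$ with $W\in C^2$ and $\nabla^2W\succeq I$. To obtain it for $\nu$, take $W=\|x\|^2/2+t\sum_i\max\{0,-w^i\cdot x-\tau^i\}^3$ and let $t\to\infty$, using dominated convergence.

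\begin{fact}[Covariance Estimation {\cite[Theorem~5.39 and Remark~5.40]{Ver12}}]\label{fact:cov}
Let $\D$ be a centered distribution on $\R^d$ with $\E_\D\, e^{(u\cdot x)^2/\sigma^2}\le2$ for all unit vectors $u$, and let $0<\Delta\le\sigma^2$. A sample $X$ of $O(d\sigma^4/\Delta^2)$ or more independent points satisfies $\|\E_X[xx^\top]-\E_\D[xx^\top]\|\le\Delta$ with probability at least $0.999$.
\end{fact}

\begin{fact}[Bounded Density]\label{fact:density}
Suppose that $\D$ has density at most $R$ with respect to $\Gauss_d$, and let $u$ be a unit vector. Then $|\E_\D[u\cdot x]|\le\sqrt{2\ln R}$, and $\E_\D\, e^{(u\cdot x)^2/\sigma^2}\le2$ for $\sigma^2=4\log_2(2R)$.
\end{fact}

\begin{proof}
For $t=\E_\D[u\cdot x]$, Jensen's inequality gives $e^{t^2}\le\E_\D\, e^{t\,u\cdot x}\le Re^{t^2/2}$. For the second claim, $\E_\D\, e^{(u\cdot x)^2/4}\le\sqrt2R\le 2R$. Raise this to the power $1/\log_2(2R)\le1$ and apply Jensen's inequality again.
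\end{proof}

The following lemma is the core of the proof.

\begin{lemma}[Variance Reduction]\label{lem:variance}
Let $\alpha\in(0,1)$, $L=1+\sqrt{2\ln(1/\eta)}$ and $\lambda=32L/\alpha^2$. Let $q=e^{-\lambda L}$, or $q=e^{-L}\lambda^{-k}$ if the target is homogeneous. If a unit vector $u$ satisfies
\[
\var_\nu(u\cdot x)\ge1-\alpha^2q/4,
\]
then $|u\cdot w^i|\le\alpha$ for every $i\in[k]$.
\end{lemma}

\begin{proof}
Fix $(w,\tau)=(w^i,\tau^i)$ and put
\[
\ell(x)=u\cdot x,\qquad g(x)=e^{-\lambda(w\cdot x+\tau)},\qquad Z=\E_\nu[g].
\]
Let $\nu'$ be the distribution with density $g/Z$ with respect to $\nu$. Note that $0<g\le1$ on $K$.

\emph{Step 1: $Z\ge q$.}
The density of $\nu$ with respect to $\Gauss_d$ is at most $1/\eta$, so $\E_\nu[w\cdot x+\tau]\le L$ by Fact~\ref{fact:density}. Jensen's inequality gives $Z\ge e^{-\lambda L}$, whether or not the target is homogeneous.

If it is homogeneous, let $V$ be the span of the normals and let $\varphi$ be the standard Gaussian density on $V$. Both $g(x)$ and membership in $K$ depend only on the projection of $x$ onto $V$. The set $K\cap V$ is a cone, $\dim V\le k$, and $\varphi(z/\lambda)\ge\varphi(z)$ since $\lambda\ge1$. Substituting $x=z/\lambda$ therefore gives
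\[
\int_{K\cap V}e^{-\lambda w\cdot x}\varphi(x)\,dx\ \ge\ \lambda^{-k}\int_{K\cap V}e^{-w\cdot z}\varphi(z)\,dz .
\]
Dividing by $\Gauss_d(K)$, we get $Z\ge\lambda^{-k}\,\E_\nu[e^{-w\cdot x}]\ge\lambda^{-k}e^{-L}$.

\emph{Step 2: reweighting moves the mean by about $-\lambda\,u\cdot w$.}
By Fact~\ref{fact:poincare}, the symmetric bilinear form $Q(f_1,f_2)=\E_\nu[\nabla f_1\cdot\nabla f_2]-\cov_\nu(f_1,f_2)$ is positive semidefinite on the span of $\ell$ and $g$. Since $\nabla g=-\lambda gw$,
\begin{align*}
Q(\ell,\ell)&=1-\var_\nu(\ell)\le\alpha^2Z/4,\\
Q(g,g)&\le\lambda^2\,\E_\nu[g^2]\le\lambda^2Z,\\
Q(\ell,g)&=-Z\bigl(\lambda\,u\cdot w+\E_{\nu'}[\ell]-\E_\nu[\ell]\bigr).
\end{align*}
The Cauchy--Schwarz inequality $Q(\ell,g)^2\le Q(\ell,\ell)Q(g,g)$ now reads
\begin{equation}\label{eq:cs}
\bigl|\lambda\,u\cdot w+\E_{\nu'}[\ell]-\E_\nu[\ell]\bigr|\le\lambda\alpha/2 .
\end{equation}

\emph{Step 3: the mean cannot move far.}
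The density of $\nu'$ with respect to $\Gauss_d$ is at most $1/(\eta Z)\le e^{\lambda L}/\eta$. Applying Fact~\ref{fact:density} to $\nu$ and to $\nu'$,
\[
|\E_\nu[\ell]|+|\E_{\nu'}[\ell]|\le L+\bigl(L+\sqrt{2\lambda L}\bigr)=\lambda\Bigl(\frac{\alpha^2}{16}+\frac\alpha4\Bigr)\le\frac{\lambda\alpha}2 .
\]
Together with \eqref{eq:cs}, this gives $|u\cdot w|\le\alpha$.
\end{proof}

\section{Approximate Subspace Retrieval}\label{app:pca}

\begin{proof}[Proof of Lemma~\ref{lem:pca}]
If $k\ge d$, output $U=\R^d$. Otherwise let $q$ be as in Lemma~\ref{lem:variance}, let $\Delta=\alpha^2q/8$, and let $\Sigma$ be the covariance matrix of $\nu$.

\emph{Algorithm.}
If $x,x'$ are independent positive examples, then $(x-x')/\sqrt2$ is centered, has covariance $\Sigma$, and has density at most $\eta^{-2}$ with respect to $\Gauss_d$. By Facts~\ref{fact:cov} and~\ref{fact:density}, $m=O(d\ln^2(1/\eta)/\Delta^2)$ such pairs give an estimate $\hat\Sigma$ with $\|\hat\Sigma-\Sigma\|\le\Delta$, with probability at least $0.999$. By Markov's inequality, $m_\A=O(m/\eta)$ training examples contain $2m$ positive ones with probability at least $0.999$. Output orthonormal eigenvectors for the $k$ smallest eigenvalues of $\hat\Sigma$, and let $U$ be their span. This takes time $O(m_\A d^2)$.

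\emph{Correctness.}
The vectors orthogonal to all normals form a subspace of dimension at least $d-k$, and $\nu$ has variance $1$ along each unit vector in it. By the min-max principle, the $(k+1)$-st smallest eigenvalue of $\hat\Sigma$ is at least $1-\Delta$. So every unit vector $u\perp U$ satisfies
\[
\var_\nu(u\cdot x)\ge u^\top\hat\Sigma u-\Delta\ge1-2\Delta=1-\alpha^2q/4 .
\]
By Lemma~\ref{lem:variance}, $|u\cdot w^i|\le\alpha$ for all such $u$. That is, $w^i$ is within distance $\alpha$ of $U$.

\emph{Sample size.}
We have $L^2=O(\ln(1/\eta))$ and $e^L=O(1/\eta)$. Hence $1/q=\eta^{-O(1/\alpha^2)}$ in general, and $1/q=(\alpha\eta)^{-O(k)}$ in the homogeneous case. The bounds on $m_\A$ follow.
\end{proof}

\section{Analysis of the TDS Learner}\label{app:tds}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We have $|\F|=(k/\eps)^{O(k^2)}$. Projecting the samples onto $U$ and running line~\ref{line:moment} take time $O(nd^2)$, and the remaining steps take time $n(k/\eps)^{O(k^2)}$. Properness is clear.

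Define the margin loss $\mathcal L(M)=\pr_{\Gauss_d}[f^*(x)M(x)\le\rho]$. By the guarantee of $\A$, Hoeffding's inequality, and a union bound over $\F$, the following hold with probability at least $0.989$: retrieval succeeds, and for every $M\in\F$ the empirical loss in line~\ref{line:train} is within $\beta$ of $\mathcal L(M)$. Fix training data for which they hold. This fixes $\F_0$ and $h$, independently of $X$.

\paragraph{Rounding the Target.}
Project each $w^i$ onto $U$ and round to the grid. This gives $(v^i,\theta^i)\in G$ with $\|v^i-w^i\|\le2\alpha$ and $|\theta^i-\tau^i|\le\alpha$. Let $\tilde M\in\F$ be the corresponding function.

Let $\D$ be any distribution with $\|\E_\D[xx^\top]\|\le2$. Each difference $(v^i-w^i)\cdot x+\theta^i-\tau^i$ has $L^2(\D)$ norm at most $2\sqrt2\alpha+\alpha\le4\alpha$, and $|\tilde M-M^*|$ is at most the largest of their absolute values. By Markov's inequality and a union bound,
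\begin{equation}\label{eq:close}
\pr_\D\bigl[|\tilde M-M^*|>\rho\bigr]\le16k\alpha^2/\rho^2=\beta .
\end{equation}

Under $\Gauss_d$, each $w^i\cdot x+\tau^i$ has density at most $1$ on $[-1/3,1/3]$. This is immediate if $\|w^i\|\ge1/2$. Otherwise $|\tau^i|>\sqrt3/2$, so the interval is at distance more than $1/2$ from the mean, and a normal density at distance $s$ from its mean is at most $1/(s\sqrt{2\pi e})$. Therefore $\pr_{\Gauss_d}[|M^*|\le2\rho]\le4k\rho=\beta$.

Since $f^*M^*=|M^*|$, the event $f^*\tilde M\le\rho$ implies $|M^*|\le2\rho$ or $|\tilde M-M^*|>\rho$. With \eqref{eq:close} for $\D=\Gauss_d$, this gives $\mathcal L(\tilde M)\le2\beta$. Hence $\tilde M\in\F_0$.

\paragraph{Soundness.}
Suppose that the algorithm accepts. If $h(x)\ne f^*(x)$, then $h(x)M^*(x)\le0$, so either $h(x)\tilde M(x)\le\rho$ or $|\tilde M(x)-M^*(x)|>\rho$. The first event has empirical probability at most $9\beta$ by line~\ref{line:margin}. The second has empirical probability at most $\beta$ by line~\ref{line:moment} and \eqref{eq:close}. So acceptance implies $\pr_X[h\ne f^*]\le10\beta$.

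As $h$ is fixed, Hoeffding's inequality gives $\pr_{\D'}[h\ne f^*]\le\pr_X[h\ne f^*]+\beta$ with probability at least $0.999$. Thus the algorithm accepts with test error above $11\beta=\eps$ with total probability at most $0.012$.

\paragraph{Completeness.}
Let $\D'=\Gauss_d$. The set $\F_0$ is nonempty, and each of its members has $\mathcal L(M)\le4\beta$. Since $h(x)\ne f^*(x)$ implies $f^*(x)M_0(x)\le0$, every $M\in\F_0$ satisfies
\[
\pr_{\Gauss_d}[hM\le\rho]\le\pr_{\Gauss_d}[h\ne f^*]+\mathcal L(M)\le\mathcal L(M_0)+\mathcal L(M)\le8\beta .
\]
By Hoeffding's inequality and a union bound over $\F_0$, line~\ref{line:margin} rejects with probability at most $0.001$. By Fact~\ref{fact:cov} with $\Delta=1$, the same bound holds for line~\ref{line:moment}. The total probability of rejection is at most $0.013$.
\end{proof}

\end{document}
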